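\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rvc}{\textsc{Minimum Rectangle Vertex Cover}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Vertex Cover in Rectangle Graphs by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bar-Yehuda, Hermelin and Rawitz proved that minimum vertex cover has an
EPTAS in intersection graphs of non-crossing axis-parallel rectangles. We
give a one-page proof whose only outside ingredient is the planar separator
theorem. The rectangles that contain many corners can all be put in the
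cover, and the number of intersections left is then linear in the optimum.
Both facts follow from one double count. The proof needs no clique removal,
no Nemhauser--Trotter kernel and no treewidth. We also treat pseudo-disks,
and for completeness we prove the same authors' $(1.5+\eps)$-approximation
for arbitrary weighted rectangles.
\end{abstract}

\section{Introduction}

The input to \rvc\ is a family $\calR$ of $n$ axis-parallel rectangles in
the plane, possibly with weights. The task is to delete as few rectangles
as possible, or as little weight as possible, so that no two of the
survivors meet. In other words, we seek a minimum vertex cover of the
intersection graph of $\calR$.

The problem is NP-hard even for unit squares (see the account
in~\cite{BHR}), but geometry helps in approximating it. Erlebach, Jansen and
Seidel~\cite{EJS} gave a polynomial-time approximation scheme (PTAS) for fat
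objects. Bar-Yehuda, Hermelin and Rawitz~\cite{BHR} gave an efficient PTAS
(EPTAS) for rectangles of any shape, provided that no two of them cross.
Their theorem is the subject of this paper.

\subsection{Related Work}

The proof in~\cite{BHR} begins by making the instance sparse. It removes
containments, removes a packing of large cliques, applies the
Nemhauser--Trotter theorem~\cite{NT} to obtain $n\le 2\,\opt$, and uses the
bound on the clique size to count the intersections. It then converts tree
decompositions of the planar arrangement graph into tree decompositions of
the intersection graph, and adapts Baker's layering technique~\cite{Baker}.

The second half of that proof can be replaced by the separator method of
Lipton and Tarjan~\cite{LT}, and later work does use this method. Bhore and
Chan~\cite{BC} apply separators to a Nemhauser--Trotter kernel, for disks
and for rectangles. Dvo\v{r}\'ak et al.~\cite{DLPSXZ} obtain an EPTAS for
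many hitting problems on pseudo-disks. They remove cliques, show that the
rest has polynomial expansion, and finish either by a lossy kernel and
separators or by local search. Har-Peled~\cite{HP} combines the
Nemhauser--Trotter theorem with the independent set algorithm of Chan and
Har-Peled~\cite{CHP}, which is a short derivation but gives running time
$n^{O(1/\eps^2)}$. For wider classes of intersection graphs,
see~\cite{BR,LPSXZ}.

The closest precedent for our argument is due to Solomon~\cite{Solomon}. He
showed that in a graph of bounded arboricity, all vertices of high degree
can be put in the cover at the cost of a factor $1+\eps$. That rule fails
for rectangles unless cliques are removed first. Indeed, if many small
disjoint rectangles straddle the top sides of $d$ nearly equal large ones,
then every degree is at least $d$, while $\opt\le d$. We use a one-sided
degree instead. Charging an intersection to a corner is an old device, also
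used in~\cite{BHR}, and orientations in which out-neighborhoods have small
independence number are studied in~\cite{KT,YB}.

\subsection{Applications and Motivation}

The problem arises when overlapping labels must be dropped from a
map~\cite{AKS}, and when conflicting advance reservations must be
rejected~\cite{LNO}. In such settings it is useful to have a reduction rule
that inspects each rectangle once. Our rule needs only a few range queries
per rectangle, and it solves no linear program or matching problem.

\subsection{Results and Techniques}

Two intersecting rectangles \emph{cross} if no corner of either lies in the
other. A family with no such pair is \emph{non-crossing}. We give a new
proof of the main theorem of~\cite{BHR}.

\begin{theorem}[\cite{BHR}]
\label{thm:main}
For every $\eps>0$, unweighted \rvc\ in non-crossing families has a
$(1+\eps)$-approximation algorithm with running time
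$2^{\poly(1/\eps)}\cdot\poly(n)$.
\end{theorem}

The rectangles outside an optimal cover are pairwise disjoint, so together
they contain at most $4\,\opt$ corners of other rectangles. This has two
consequences. Few of them contain many corners, so we can afford to take
every rectangle that does. Once this is done, only $O(\opt/\eps)$
intersecting pairs remain. Thus a single inequality does the work of the
clique packing, the Nemhauser--Trotter theorem and the count of
intersections. To our knowledge this reduction (Lemma~\ref{lem:corners}) is
new. What follows it is a standard use of planar separators.

The second theorem of~\cite{BHR} allows crossings and weights.

\begin{theorem}[\cite{BHR}]
\label{thm:general}
For every $\eps>0$, weighted \rvc\ has a $(1.5+\eps)$-approximation
algorithm with running time $2^{\poly(1/\eps)}\cdot\poly(n)$.
\end{theorem}

We prove it in Section~\ref{sec:general} so that both results are covered.
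That section is a condensed version of the weighted argument of~\cite{BHR},
and we claim no new idea in it.

\section{Preliminaries}

A rectangle is a product $R=X_R\times Y_R$ of closed intervals, and
$\partial R$ is its boundary. As in~\cite{BHR}, families are in
\emph{general position}: no two sides lie on a common line. In particular,
no point lies on three boundaries. Two rectangles $R$ and $S$ that meet do
so in one of three ways.
\begin{enumerate}
\item \emph{Containment}: one lies inside the other.
\item \emph{Corner intersection}: one contains a corner of the other, and
      the boundaries meet in exactly two points.
\item \emph{Crossing}: $X_R\subset X_S$ and $Y_S\subset Y_R$, or the same
      with $R$ and $S$ exchanged.
\end{enumerate}

We write $G_\calR$ for the intersection graph of $\calR$. A \emph{cover} of
$\calR$ is a vertex cover of $G_\calR$, and $\opt(\calR)$ is the least size
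(in Section~\ref{sec:general}, the least weight) of a cover. We assume
$\eps\le1$.

The proof of Theorem~\ref{thm:main} cites just one result, the planar
separator theorem in its iterated form.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]
\label{thm:LT}
There is a constant $\beta\ge1$ with the following property. Given a planar
graph with $N$ vertices and a number $r\ge1$, one can find in polynomial
time at most $\beta N/\sqrt r$ vertices whose removal leaves components with
at most $r$ vertices each.
\end{theorem}

\section{An EPTAS for Non-Crossing Rectangle Graphs}

\subsection{Counting corners}

Let $\calR$ be a non-crossing family, and let $d\geq 1$. For $R\in\calR$,
let $c(R)$ be the number of other rectangles that have a corner in $R$. Call
$R$ \emph{crowded} if $c(R)>d$ or if $R$ contains another rectangle.

\begin{lemma}
\label{lem:corners}
Let $\calK$ be the set of crowded rectangles, and let
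$\calR'=\calR\setminus\calK$. Then
\begin{enumerate}
\item[(i)] $|\calK|+\opt(\calR')\le(1+4/d)\,\opt(\calR)$, and
\item[(ii)] $G_{\calR'}$ has at most $(d+4)\,\opt(\calR)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the largest sets of pairwise disjoint rectangles in $\calR$, let
$\calI$ be one of least total area. Then $\calC=\calR\setminus\calI$ is an
optimal cover. No member of $\calI$ contains another rectangle, since we
could otherwise exchange it for the smaller one.

The members of $\calI$ are disjoint. So every rectangle counted by $c(R)$
for some $R\in\calI$ belongs to $\calC$, and each of its four corners lies
in at most one member of $\calI$. Hence
\begin{equation}
\label{eq:count}
\sum_{R\in\calI}c(R)\le 4|\calC|.
\end{equation}

(i) Every $R\in\calK\cap\calI$ has $c(R)>d$, so
$|\calK\cap\calI|\le4|\calC|/d$ by~\eqref{eq:count}. Since
$\calC\setminus\calK$ covers $\calR'$,
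\[
|\calK|+\opt(\calR')\le|\calK|+|\calC\setminus\calK|
=|\calC|+|\calK\cap\calI|\le(1+4/d)\,|\calC|.
\]

(ii) In every intersecting pair, one rectangle has a corner in the other.
So $G_{\calR'}$ has at most $\sum_{R\in\calR'}c(R)$ edges. The members of
$\calC$ contribute at most $d$ each to this sum, and the members of $\calI$
contribute at most $4|\calC|$ in total, by~\eqref{eq:count}.
\end{proof}

\subsection{The arrangement graph}

A \emph{joint} is a point where two boundaries meet. The \emph{arrangement
graph} has the joints as vertices, and two joints are adjacent if they are
consecutive along some boundary. The boundaries themselves draw this graph
without crossings, so it is planar. Applying separators to it is a standard
step; compare~\cite{FP}.

\begin{lemma}
\label{lem:split}
Suppose that $\calR$ has only corner intersections and that $G_\calR$ has
$m$ edges. Given $r\ge1$, one can find in polynomial time a set
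$\calZ\subseteq\calR$ with $|\calZ|\le4\beta m/\sqrt r$ such that every
component of $G_\calR-\calZ$ has at most $r$ edges.
\end{lemma}

\begin{proof}
The arrangement graph $A$ has $2m$ vertices. Theorem~\ref{thm:LT} gives a
set $J$ of at most $2\beta m/\sqrt r$ joints such that every component of
$A-J$ has at most $r$ vertices. Let $\calZ$ consist of the rectangles whose
boundary passes through a joint of $J$. Then $|\calZ|\le2|J|$.

The joints on the boundary of a rectangle outside $\calZ$ are connected to
each other in $A-J$, and intersecting rectangles share a joint. So all the
joints of one component of $G_\calR-\calZ$ lie in one component of $A-J$,
and there are at most $r$ of them. Distinct edges have distinct joints, so
the component has at most $r$ edges.
\end{proof}

\subsection{The algorithm}

Set $d=8/\eps$ and $r=(8\beta(d+4)/\eps)^2=O(1/\eps^4)$.
\begin{enumerate}
\item Remove the set $\calK$ of crowded rectangles, leaving $\calR'$.
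\item Remove the set $\calZ$ that Lemma~\ref{lem:split} gives for $\calR'$.
\item Find a minimum cover of each remaining component by exhaustive search.
      Return these covers together with $\calK$ and $\calZ$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\calR'$ has no crossings and no containments, so
Lemma~\ref{lem:split} applies. The output is clearly a cover. Each component
in Step~3 has at most $r+1$ vertices, so the running time is
$2^r\cdot\poly(n)$. By Lemma~\ref{lem:corners}(ii),
\[
|\calZ|\le\frac{4\beta(d+4)}{\sqrt r}\,\opt(\calR)=\frac\eps2\,\opt(\calR).
\]
The covers found in Step~3 have total size
$\opt(\calR'\setminus\calZ)\le\opt(\calR')$. By Lemma~\ref{lem:corners}(i),
the output therefore has size at most
\[
|\calK|+\opt(\calR')+|\calZ|\le(1+\eps)\,\opt(\calR).\qedhere
\]
\end{proof}

This completes the proof. We add two remarks.

\paragraph{Running time.}
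The parameters chosen in~\cite{BHR} give running time
$2^{O(1/\eps^2)}\cdot\poly(n)$. To match this, use the usual divide and
conquer in Step~3. Given a component with $m\ge2$ edges,
Lemma~\ref{lem:split} finds $O(\sqrt m)$ rectangles whose removal leaves
components with at most $m/2$ edges. Try every pairwise disjoint subset of
these rectangles as the part left out of the cover. Put the others, and all
neighbors of the subset, in the cover, and recurse on the remaining
components. The number of recursive calls satisfies
$T(m)\le2^{O(\sqrt m)}\,m\,T(m/2)$, so $T(r)=2^{O(\sqrt r)}=2^{O(1/\eps^2)}$.

\paragraph{Pseudo-disks.}
It is noted in~\cite{BHR} that the theorem extends to \emph{pseudo-disks}.
These are closed Jordan regions such that any two boundaries are disjoint or
cross at exactly two points. We assume that no three boundaries share a
point and that the arrangement is given. Lemma~\ref{lem:split} then holds,
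with the same proof, for families without containments.

As a substitute for corners we use a theorem of Pinchasi~\cite{Pinchasi}.
There is an absolute constant $h$ such that every nonempty finite family of
pseudo-disks has a member that meets at most $h$ pairwise disjoint members.
Such a member can be found in polynomial time by testing all
$(h+1)$-tuples. Order the family by repeatedly removing such a member, and
let $c(R)$ be the number of neighbors of $R$ that precede it. Every
intersecting pair is counted by one of its two members, and every
pseudo-disk is counted by at most $h$ members of any pairwise disjoint
family. The proof of Lemma~\ref{lem:corners} uses nothing else about $c$, so
the lemma holds with $h$ in place of $4$. The algorithm, with $d=2h/\eps$
and $r=(8\beta(d+h)/\eps)^2$, is then an EPTAS for pseudo-disks.

\section{General Rectangle Graphs}
\label{sec:general}

Now the rectangles may cross, and they have nonnegative weights $w$. As
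in~\cite{BHR}, we use two classical results on weighted graphs.
\begin{itemize}
\item Nemhauser and Trotter~\cite{NT}: given a graph $G$, one can find in
polynomial time an induced subgraph $H$ with $w(V(H))\le2\,\opt(H)$, such
that any $\alpha$-approximate vertex cover of $H$ extends in polynomial time
to an $\alpha$-approximate vertex cover of $G$.
\item Baker~\cite{Baker}: in a planar graph, a $(1+\eps)$-approximate vertex
cover can be found in time $2^{O(1/\eps)}\cdot\poly(n)$. The algorithm works
unchanged with weights.
\end{itemize}
A family is \emph{triangle-free} if its intersection graph is. The next two
lemmas appear in~\cite{BHR}, where the first is traced to~\cite{LNO}. The
explicit partition in its proof is as in~\cite{BC}.

\begin{lemma}
\label{lem:partition}
A triangle-free family can be split in polynomial time into two non-crossing
families.
\end{lemma}

\begin{proof}
Write $R\prec S$ if $X_R\subset X_S$ and $Y_S\subset Y_R$. This relation is
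transitive, and two rectangles cross exactly when they are comparable. A
chain of three rectangles would be a triangle. Hence the minimal rectangles
form an antichain, and so do all the others.
\end{proof}

\begin{lemma}
\label{lem:planar}
The intersection graph of a triangle-free non-crossing family is planar.
\end{lemma}

\begin{proof}
A rectangle contained in another has no further neighbor, as that would
create a triangle. Vertices of degree one do not affect planarity, so we may
assume that there are only corner intersections.

For an edge $\{R,S\}$, the overlap $R\cap S$ meets no third rectangle. So
the overlaps have pairwise disjoint neighborhoods, each avoiding all third
rectangles. The overlap $R\cap S$ is bounded by an arc of $\partial R$ and
an arc of $\partial S$, which meet at the two joints. Within its
neighborhood, reroute $\partial R$ to run just outside $S$, alongside the
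arc of $\partial S$, and connect the two curves by a short segment. When
this has been done for every edge, the boundaries are pairwise disjoint
closed curves, and together with the segments they form a plane graph.
Contracting each curve to a vertex gives the intersection graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first remove triangles by the local-ratio technique~\cite{BE}. While some
triangle has three positive weights, subtract the smallest of them from all
three. This takes at most $n$ rounds. Let $w'$ be the final weights, and let
$t$ be the sum over all rounds of the smallest weight. A cover contains two
or three members of each triangle, so every cover $\calC$ satisfies
\[
w'(\calC)+2t\le w(\calC)\le w'(\calC)+3t.
\]
For $\alpha\ge1.5$, an $\alpha$-approximate cover for $w'$ is therefore
$\alpha$-approximate for $w$. The rectangles with $w'(R)=0$ can be taken for
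free, and the rest form a triangle-free family.

By this and the Nemhauser--Trotter theorem, we may assume that $\calR$ is
triangle-free and that $w(\calR)\le2\,\opt(\calR)$. Split $\calR$ into
$\calR_1$ and $\calR_2$ by Lemma~\ref{lem:partition}. By
Lemma~\ref{lem:planar}, Baker's algorithm finds a $(1+\eps)$-approximate
cover $\calC_i$ of each $\calR_i$. Both $\calR_1\cup\calC_2$ and
$\calR_2\cup\calC_1$ cover $\calR$. Since
$\opt(\calR_1)+\opt(\calR_2)\le\opt(\calR)$, their weights add up to at most
\[
w(\calR)+(1+\eps)\,\opt(\calR)\le(3+\eps)\,\opt(\calR).
\]
The lighter of the two is a $(1.5+\eps)$-approximate cover.
\end{proof}

\end{document}
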